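# Minimum null designs of subspaces: the conjectures of Cho and Krotov

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cho's 1998 conjecture that a nonzero null $t$-design of $k$-subspaces of $\mathbb F_q^n$ has at least $\prod_{i=0}^t(1+q^i)$ distinct blocks. For $t\ge1$, equality holds only for cones over hyperbolic quadrics. This proves Krotov's conjecture that the minimum subspace bitrade is unique. Both results hold for all parameters, with weights in any abelian group in which multiplication by $q$ is injective. We then determine the eigenfunctions of minimum support for every eigenvalue of the Grassmann graph $J_q(n,k)$ when $n\ge4k+3$.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $V=\mathbb F_q^n$, and write ${a\brack b}$ for the Gaussian coefficient. Throughout, $A$ is an abelian group with no element of order $p$, such as $\mathbb Z$, $\mathbb R$, or any field of characteristic different from $p$.

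Let $f$ be an $A$-valued function on the $k$-subspaces of $V$. Its *blocks* are the subspaces on which it is nonzero, and $|f|$ is their number. We call $f$ **$d$-null** if
$$\sum_{Y\supseteq X}f(Y)=0\qquad\text{for every subspace }X\text{ with }\dim X<d .$$
Over $\mathbb Z$ or $\mathbb R$, and for $d\le k$, the equations with $\dim X=d-1$ imply the others by double counting. So $d$-null functions are the usual null $t$-designs with $t=d-1$. The nonzero integer-valued ones are the $T_q(t,k,n)$ bitrades of [7], with repeated blocks allowed. Put
$$m_d=\prod_{i=0}^{d-1}(1+q^i),\qquad m_0=1 .$$

**The standard example** [5, 1, 7]. Let $1\le d\le k\le n-d$. Choose subspaces $R\subset E$ of dimensions $k-d$ and $k+d$, and a nondegenerate hyperbolic quadratic form on $E/R$. The form has $m_d$ totally singular $d$-subspaces, called generators. They fall into two families, and each totally singular subspace of dimension less than $d$ lies in equally many generators of each family. Give the preimages in $E$ of the two families the weights $c$ and $-c$, where $0\ne c\in A$. The resulting function is $d$-null. We call it **hyperbolic of order $d$**. A function with just one block is called hyperbolic of order $0$.

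### Previous results

For sets, the minimum support of a null $t$-design is $2^{t+1}$ (Frankl and Pach [3], Hwang [4]). For subspaces, the following was known.

- For real weights and $k=d$, Cho [1, 2] proved that $|f|\ge m_d$ and determined the case of equality; see also [9]. Cho conjectured in [1] that $|f|\ge m_d$ for all $k$.
- For integer weights and all $k$, Krotov [7] proved that $\sum_Y|f(Y)|\ge m_d$. This gives Cho's conjecture for weights $\pm1$. He also settled the case $t=1$, and conjectured that the minimum bitrade is unique for every $t\ge1$.
- For arbitrary weights and all $k$, the Möbius inversion method of [3, 2] gives $|f|\ge\sum_j{d\brack j}$. This has order $q^{\lfloor d^2/4\rfloor}$, whereas $m_d$ has order $q^{d(d-1)/2}$.

Cho's conjecture is restated as open in [8]. The recent account in [11] cites the same results of Cho and Krotov for real weights.

### New results

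Put $\gamma=(q-1)^2/q^4$, so that $q^{-4}\le\gamma\le1/16$.

**Theorem 1.** *Let $d\ge1$, and let $f$ be a nonzero $d$-null $A$-valued function on the $k$-subspaces of $V$.*

*(a) We have $|f|\ge m_d$. If $A=\mathbb R$, then $f$ has at least $m_d/2$ blocks of each sign.*

*(b) If $d\ge2$ and $f$ is not hyperbolic of order $d$, then $|f|\ge m_d+\gamma m_{d-1}$.*

Part (a) proves Cho's conjecture. The proof is a short induction, of the kind asked for in [7, §1]. Part (b) shows that for $t\ge1$ the minimum bitrades form a single $GL(V)$-orbit, which is Krotov's conjecture. It also shows that the minimum is followed by a gap.

Our second result concerns the minimum support problem for eigenfunctions, surveyed in [10]. That problem is solved for Hamming graphs, and for Johnson graphs on a sufficiently large ground set [12]. For Grassmann graphs, the nontrivial exact results I know of concern only the smallest eigenvalue [1, 2, 9].

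For $n\ge2k$, let $\Theta_0,\dots,\Theta_k$ be the real eigenspaces of $J_q(n,k)$, in decreasing order of eigenvalue. The *lift* of a function $F$ on $j$-subspaces is the function $Y\mapsto\sum_{Z\subseteq Y}F(Z)$ on $k$-subspaces.

**Theorem 2.** *Let $0\le i\le j<k$ and $n\ge2k+2i+5$. Every nonzero $f\in\Theta_i+\dots+\Theta_j$ satisfies*
$$|f|\ \ge\ m_i\,q^{i(k-j)}{n-i-j\brack k-j}.$$
*Equality holds if and only if $f$ is the lift of a hyperbolic function of order $i$ on $j$-subspaces.*

Taking $i=j$, and using Theorem 1 for $\Theta_k$, solves the minimum support problem for every eigenvalue when $n\ge4k+3$.

## 2. Duality, restrictions and links

For a subspace $M$, write $f(\le M)=\sum_{Y\subseteq M}f(Y)$, and let $f|_M$ be the restriction of $f$ to the $k$-subspaces of $M$. For a nonzero vector $x$, the *link* $f_x$ is the function on $(k-1)$-subspaces of $V/\langle x\rangle$ given by $f_x(Y/\langle x\rangle)=f(Y)$. Finally, put $f^\perp(Y^\perp)=f(Y)$, where $Y^\perp\subseteq V^*$ is the annihilator of $Y$.

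**Lemma 3.** *The following are equivalent:*

1. *$f$ is $d$-null;*
2. *$f(\le M)=0$ for every $M$ of codimension less than $d$;*
3. *$f^\perp$ is $d$-null.*

*If they hold and $d\ge1$, then all links of $f$ and all its restrictions to hyperplanes are $(d-1)$-null. If they hold and $f\ne0$, then $d\le k\le n-d$.*

*Proof.* For a hyperplane $H=\ker\lambda$ and a $k$-subspace $Y$,
$$q^k\,\mathbf 1(Y\subseteq H)=\sum_{\lambda(x)=0}\mathbf 1(x\in Y)-\sum_{\lambda(x)=1}\mathbf 1(x\in Y).$$
Let $M$ have codimension $s<d$, and multiply these identities for $s$ hyperplanes with intersection $M$. This expresses $q^{ks}\mathbf 1(Y\subseteq M)$ as an integer combination of functions $\mathbf 1(X\subseteq Y)$ with $\dim X\le s$. So condition 1 gives $q^{ks}f(\le M)=0$, and hence condition 2. Conditions 2 and 3 say the same thing. Applying the implication just proved to $f^\perp$ shows that 3 implies 1.

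The claim about links follows from 1, and the claim about restrictions from 2. If $k<d$ or $n-k<d$, then 1 or 2, applied to a $k$-subspace, gives $f=0$. ∎

## 3. Proof of Cho's conjecture

Let $f\ne0$ be $d$-null with $d\ge1$. Let $\Omega\subseteq V$ be the union of its blocks, and define
$$\alpha(f)=\max_H\frac{|\Omega\setminus H|}{q^k-q^{k-1}},$$
where $H$ ranges over the hyperplanes that contain a block.

**Proposition 4.** $\alpha(f)\ge q^{d-1}$.

*Proof.* Choose a subspace $W$ with $f(\le W)\ne0$ and with codimension $D$ as small as possible. Such subspaces exist, since every block is one. By Lemma 3, $D\ge d$.

Call a subspace $U\supset W$ a *point* if $\dim U/W=1$. For each point we have $f(\le U)=0\ne f(\le W)$. So there is a block $Y_U$ contained in $U$ but not in $W$. Distinct points meet in $W$, so the sets $Y_U\setminus W$ are pairwise disjoint. Each has $q^k-q^{k-1}$ elements.

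Any hyperplane $H\supseteq W$ contains a block. Exactly $q^{D-1}$ points $U$ are not contained in $H$, and for each of them $Y_U\setminus W\subseteq\Omega\setminus H$. Therefore $\alpha(f)\ge q^{D-1}$. ∎

*Proof of Theorem 1(a).* We prove $|f|\ge m_d$ by induction on $d$, for all $n$ and $k$ at once. The case $d=0$ is trivial.

Let $H$ attain $\alpha(f)$. The restriction $f|_H$ is nonzero and $(d-1)$-null, so $H$ contains at least $m_{d-1}$ blocks. For each $x\in\Omega\setminus H$, the link $f_x$ is nonzero and $(d-1)$-null, so $x$ lies in at least $m_{d-1}$ blocks. A block not contained in $H$ has exactly $q^k-q^{k-1}$ vectors outside $H$. By double counting, there are at least $\alpha(f)m_{d-1}$ such blocks. Hence
$$|f|\ \ge\ (1+\alpha(f))\,m_{d-1}\ \ge\ (1+q^{d-1})\,m_{d-1}=m_d. \tag{1}$$

For the statement about signs, run the same induction counting only the blocks of one sign. It starts at $d=1$, where both signs occur because the weights sum to zero. ∎

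## 4. Uniqueness and the gap

By (1), Theorem 1(b) follows from the next proposition.

**Proposition 5.** *Let $f\ne0$ be $d$-null with $d\ge2$. If $\alpha(f)<q^{d-1}+\gamma$, then $f$ is hyperbolic of order $d$.*

We use the following fact, which is seen by enlarging the two subspaces to hyperplanes.

$(*)$ An $s$-dimensional space has at least $q^s(1-1/q)^2$ vectors outside any two proper subspaces.

*Proof.* Keep $W$, $D$ and the blocks $Y_U$ from the proof of Proposition 4. Since $q^{D-1}\le\alpha(f)<q^d$, we have $D=d$. Put
$$c=f(\le W),\qquad K_U=Y_U\cap W,\qquad \Omega_1=\bigcup_U(Y_U\setminus W).$$
Then $\dim K_U=k-1$ and $|\Omega_1|=q^{k-1}(q^d-1)$. The *level* of a block $Y$ is $\dim(Y+W)/W$.

**Step 1: counting.** Let $M$ be a subspace of codimension $r\ge1$ that contains a block. A vector outside $M$ lies outside $q^{r-1}$ of the ${r\brack1}$ hyperplanes containing $M$. Averaging over these hyperplanes gives
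$$|\Omega\setminus M|\le\alpha(f)\,q^k(1-q^{-r}).$$
Take first $M=W$, and then $M$ equal to a block. Subtracting $|\Omega_1|$, we obtain respectively
$$|\Omega\setminus(W\cup\Omega_1)|<\gamma q^k, \tag{2}$$
$$|\Omega\cap W|<(1+1/q+\gamma)\,q^k. \tag{3}$$

We need three facts.

(i) *For every subspace $M\supseteq W$ there is a block $Y$ with $Y+W=M$.*

Indeed, $f(\le M')=0$ for all $M'\supsetneq W$. With $h=\dim M/W$, Möbius inversion (as in [3, 2]) gives
$$\sum_{Y+W=M}f(Y)=(-1)^hq^{h(h-1)/2}c\ne0 .$$

(ii) *If $T$ is a block of level at most $3$ and $U\subseteq T+W$ is a point, then $T\cap U\subseteq Y_U$.*

The space $T\cap U$ has dimension at least $k-2$ and is not contained in $W$. If it were not contained in $Y_U$, then by $(*)$ it would have at least $q^{k-2}(1-1/q)^2=\gamma q^k$ vectors outside $W\cup Y_U$. None of these lies in $\Omega_1$, contradicting (2). In particular, $Y_U$ is the only block $Y$ with $Y+W=U$.

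(iii) *$W$ contains at most two blocks.*

By $(*)$, three blocks cover at least $q^k\bigl(1+(1-1/q)+(1-1/q)^2\bigr)$ vectors. Inside $W$ this would contradict (3).

**Step 2: lines.** Fix $L\supset W$ with $\dim L/W=2$. In this step, $U$ ranges over the $q+1$ points in $L$. By Lemma 3, applied $d-2$ times, $f|_L$ is $2$-null. Consequently,
$$\text{no vector lies in exactly one of the blocks contained in }L. \tag{4}$$

By (i), choose a block $T$ with $T+W=L$. By (ii), the $(k-2)$-space $T\cap W$ lies in every $K_U$. So the set $K=\bigcup_{U\subset L}K_U$ satisfies
$$|K|\le q^{k-2}+(q+1)(q^{k-1}-q^{k-2})=q^k,$$
with equality only if the $K_U$ are distinct.

Again by (ii), every block contained in $L$ but not in $W$ meets $W$ inside $K$. By (4), a vector lying in exactly one of the blocks contained in $W$ must therefore belong to $K$. If $W$ contained exactly two blocks, there would be at least $2(q^k-q^{k-1})\ge q^k$ such vectors, all nonzero. This is impossible because $0\in K$. By (iii), $W$ contains exactly one block $Y_0$. Then $Y_0\subseteq K$, and so $K=Y_0$.

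Thus the $K_U$ are the $q+1$ distinct hyperplanes of $Y_0$ containing $R_L:=T\cap W$. Since $R_L$ is their intersection, it does not depend on the choice of $T$. Moreover,
$$Y_U=K_U+(T\cap U)\subseteq Y_0+T. \tag{5}$$

We claim that $U\mapsto K_U$ is a projectivity from the line $L/W$ onto this pencil of hyperplanes. By $(*)$, choose a vector of some $Y_U$ outside $W\cup T$. By (4) it lies in another block $T'\subseteq L$. Then $T'\ne T$, and $T'+W=L$ by (ii). By (ii) and (5), $T'\subseteq Y_0+T$. Hence $T'/R_L$ is the graph of a nonzero linear map
$$\tau:T/R_L\to Y_0/R_L .$$
For $x\in(T\cap U)/R_L$, both $x$ and $x+\tau x$ lie in $Y_U/R_L$ by (ii). So $\tau x\in K_U/R_L$. If $\tau$ had rank one, then $q\ge2$ of the spaces $K_U$ would coincide. Thus $\tau$ is invertible, and
$$K_U/R_L=\tau\bigl((T\cap U)/R_L\bigr).$$
Since $T/R_L\cong L/W$, the claim follows.

**Step 3: the quadratic form.** Regard $U\mapsto K_U$ as a map from the projective space of $V/W$ to that of $Y_0^*$. By Step 2, it maps every line onto a line by a projectivity. It is therefore a collineation onto a projective subspace, and it is induced by an injective linear map
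$$\beta:V/W\to Y_0^*,\qquad K_U=\ker\beta(u)\quad\text{when }U/W=\langle u\rangle .$$
For $d=2$ this is Step 2. For $d\ge3$, the fundamental theorem of projective geometry gives a semilinear map, which is linear because it induces a projectivity on a line.

For nonzero $u\in U/W$, let $s(u)$ be the unique element of the one-dimensional space $(Y_U+Y_0)/Y_0$ that projects to $u$. Put $s(0)=0$. By (5), on each two-dimensional space $L/W$ the map $s$ is the inverse of the isomorphism $(T+Y_0)/Y_0\to L/W$. Hence $s:V/W\to V/Y_0$ is linear.

Define $E$ by $E/Y_0=s(V/W)$. Then $\dim E=k+d$, $E\cap W=Y_0$, and $E$ contains every $Y_U$. Write $E=Y_0\oplus C$, and identify $C$ with $V/W$.

Let $u\in C$ be nonzero, with corresponding point $U$. The set $Y_U\cap(Y_0+u)$ is a coset of $\ker\beta(u)$. So there is a unique scalar $g(u)$ such that
$$Y_U\cap(Y_0+u)=\{y+u:\ y\in Y_0,\ \beta(u)(y)+g(u)=0\}.$$
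Put $g(0)=0$, and define
$$Q(y+u)=\beta(u)(y)+g(u)\qquad(y\in Y_0,\ u\in C).$$
The zero set of $Q$ in $E$ is $Y_0\cup\Omega_1$. By (ii), this set contains every block of level at most $3$.

Let $C'\subseteq C$ be a subspace of dimension at most $3$. By (i), there is a block $T$ with $T+W=C'+W$. It lies in the zero set of $Q$ and projects onto $C'$. Choose a linear map $\rho:C'\to Y_0$ with $\rho u+u\in T$ for all $u\in C'$. Then $g(u)=-\beta(u)(\rho u)$ on $C'$.

So $g$ is a quadratic form on every subspace of dimension at most $3$. The axioms of a quadratic form involve at most three vectors at a time. Hence $g$ is a quadratic form on $C$, and $Q$ is one on $E$.

Put $R=\bigcap_u\ker\beta(u)\subseteq Y_0$. Since $\beta$ is injective, $\dim R=k-d$ and $R$ is the radical of the polar form of $Q$. Also $Q$ vanishes on $R$. Thus $Q$ induces a nondegenerate form on the $2d$-dimensional space $E/R$. This form is hyperbolic, because $Y_0/R$ is totally singular of dimension $d$.

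**Step 4: the remaining blocks.** Suppose some block $Y$ is not contained in $Y_0\cup\Omega_1$. Then at least a quarter of its vectors lie outside this set. This is clear if $Y\not\subseteq E$. Otherwise, use the fact that a nonzero quadratic form is nonzero on at least a quarter of all vectors. (For $q\ge3$ this follows from the Schwartz–Zippel bound. For $q=2$ it follows from the minimum distance of the second-order Reed–Muller code.)

The level of $Y$ is at least $4$, so $|Y\cap W|\le q^k/16$. Hence $Y$ has at least $3q^k/16>\gamma q^k$ vectors outside $W\cup\Omega_1$, contradicting (2).

Every block is therefore a $k$-subspace of $E$ on which $Q$ vanishes. By dimension, it contains $R$ and is the preimage of a generator. Subtract from $f$ the hyperbolic function of $Q$ that agrees with $f$ at $Y_0$. The difference is $d$-null and has fewer than $m_d$ blocks, so it is zero by Theorem 1(a). ∎

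This completes the proof of Theorem 1.

## 5. Eigenfunctions of Grassmann graphs

In this section all functions are real-valued and $n\ge2k$. We use the standard fact that $\Theta_0+\dots+\Theta_j$ is the space of lifts of functions on $j$-subspaces [7, Lemma 1]. In particular, $f$ is orthogonal to $\Theta_0+\dots+\Theta_{i-1}$ exactly when it is $i$-null.

If $f$ is the lift of a function $F$ on $j$-subspaces, then
$$f(\le M)={\dim M-j\brack k-j}F(\le M)\qquad\text{whenever }\dim M\ge k .$$
By Lemma 3, for $i\le j+1$ the function $f$ is $i$-null if and only if $F$ is. Taking $i=j+1$ recovers Kantor's theorem [6] that lifting is injective. We also conclude that $\Theta_i+\dots+\Theta_j$ is the space of lifts of $i$-null functions on $j$-subspaces.

### 5.1. The support of a lift

**Lemma 6.** *Let $n=2k+1$ and $j<k$. A nonzero lift $f$ of a function on $j$-subspaces satisfies $|f|\ge{2k+1-j\brack k-j}$.*

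*Proof.* Scale $f$ so that $f(Y_0)=1=\max_Y|f(Y)|$ for some $Y_0$. The number of $k$-spaces $Y$ with $\dim(Y\cap Y_0)=s$ is
$$v_s=q^{(k-s)^2}{k\brack s}{k+1\brack k-s}.$$
Let $\bar f(s)$ be the mean of $f$ over these spaces. Then $\bar f(k)=1$ and $|f|\ge\sum_sv_s|\bar f(s)|$.

Averaging over the stabilizer of $Y_0$ preserves each eigenspace. In a distance-regular graph, a function in a given eigenspace that depends only on the distance to $Y_0$ is determined by its value at $Y_0$. So the functions of $s$ in $\Theta_0+\dots+\Theta_j$ form a space of dimension at most $j+1$. This space contains the independent functions
$${s\brack a}=\sum_{X\subseteq Y_0,\ \dim X=a}\mathbf 1(X\subseteq Y),\qquad0\le a\le j .$$
Hence $\bar f(s)$ is a polynomial of degree at most $j$ in $q^s$. Interpolating at $s=0,\dots,j-1$ and $s=k$ gives
$$\bar f(s)=\frac{{s\brack j}}{{k\brack j}}+\sum_{a<j}\bar f(a)\ell_a(s),\qquad
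\ell_a(s)=\frac{q^k-q^s}{q^k-q^a}\prod_{\substack{0\le b<j\\ b\ne a}}\frac{q^s-q^b}{q^a-q^b}. \tag{6}$$

Let $a<j\le s\le k$, and put $h=s-a$ and $l=j-a-1$. Then
$$|\ell_a(s)|\le{s\brack a}\,q^{l(l+1)/2}{h-1\brack l}\le{s\brack a}\prod_{u=1}^{h-1}(1+q^u),$$
where the second inequality follows from the $q$-binomial theorem. We also have
$$\frac{v_{r+1}}{v_r}\le\frac q{(q^{r+1}-1)(q^{r+2}-1)},\qquad {s\brack a}=\prod_{u=1}^h\frac{q^{a+u}-1}{q^u-1}.$$
Combining these gives
$$\frac{v_s|\ell_a(s)|}{v_a}\le B_h:=\prod_{u=1}^{h-1}(1+q^u)\prod_{u=1}^h\frac q{(q^u-1)(q^{u+1}-1)} .$$
Here $B_1\le2/3$, and
$$\frac{B_{h+1}}{B_h}=\frac{q(1+q^h)}{(q^{h+1}-1)(q^{h+2}-1)}\le\frac27 .$$
So $\sum_hB_h\le14/15$, and therefore $\sum_{s\ge j}v_s|\ell_a(s)|\le v_a$ for each $a<j$. Now (6) yields
$$|f|\ \ge\ \sum_{s\ge j}v_s\frac{{s\brack j}}{{k\brack j}}+\sum_{a<j}|\bar f(a)|\Bigl(v_a-\sum_{s\ge j}v_s|\ell_a(s)|\Bigr)\ \ge\ \sum_{s\ge j}v_s\frac{{s\brack j}}{{k\brack j}} .$$
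The last sum equals ${2k+1-j\brack k-j}$, by counting pairs $(X,Y)$ with $\dim X=j$ and $X\subseteq Y\cap Y_0$. ∎

### 5.2. Shadows of null designs

Let $G$ be a function on $\kappa$-subspaces. Call a subspace *covered* if it lies in a block of $G$. Let $\sigma_e(G)$ be the number of covered $e$-subspaces divided by ${\kappa\brack e}$. Put
$$P(e,d)=\prod_{a=0}^{d-1}(1-q^{a-e}).$$

**Lemma 7.** *Let $G\ne0$ be $d$-null, and let $d\le e\le\kappa$. Then $\sigma_e(G)\ge m_dP(e,d)$. If $d\ge1$, then more precisely*
$$\sigma_e(G)\ge(1+\alpha(G))\,m_{d-1}P(e,d).$$

*Proof.* We repeat the induction of Section 3. The case $d=0$ is trivial. Let $H$ attain $\alpha(G)$, and let $\Omega$ be the union of the blocks of $G$. The covered $e$-spaces inside $H$ contribute to $\sigma_e(G)$ at least
$$\sigma_e(G|_H)\ge m_{d-1}P(e,d-1)\ge m_{d-1}P(e,d).$$

Every other covered $e$-space has $q^e-q^{e-1}$ vectors in $\Omega\setminus H$. Each $x\in\Omega\setminus H$ lies in $\sigma_{e-1}(G_x){\kappa-1\brack e-1}$ covered $e$-spaces. Moreover,
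$$\frac{q^\kappa-q^{\kappa-1}}{q^e-q^{e-1}}\cdot\frac{{\kappa-1\brack e-1}}{{\kappa\brack e}}=\frac{1-q^{-e}}{1-q^{-\kappa}}\ge1-q^{-e}.$$
So these spaces contribute at least
$$\alpha(G)(1-q^{-e})\,m_{d-1}P(e-1,d-1)=\alpha(G)\,m_{d-1}P(e,d).$$
Adding the two contributions gives the second bound. Proposition 4 then gives the first. ∎

### 5.3. Proof of Theorem 2

Write $f$ as the lift of a nonzero $i$-null function $F$ on $j$-subspaces.

**The hyperbolic case.** Suppose $F$ is hyperbolic of order $i$, with associated $(j+i)$-space $E$. (For $i=0$, let $E$ be the block.) Then $f(Y)=F(\le Y\cap E)$. This vanishes if $\dim(Y\cap E)<j$. By Lemma 3 applied in $E$, it also vanishes if $\dim(Y\cap E)>j$. So $f(Y)\ne0$ exactly when $Y\cap E$ is a block of $F$. Counting such $Y$ gives
$$|f|=m_i\,q^{i(k-j)}{n-i-j\brack k-j}\le m_i{n-j\brack k-j}. \tag{7}$$
It remains to show that every other $F$ gives a strictly larger support.

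**A general bound.** Put $r=2k+1$ and $e=n-r\ge2i+4$. By duality, exactly $\sigma_e(F^\perp){n-j\brack r-j}$ subspaces $M$ of dimension $r$ contain a block of $F$. For each of them, $f|_M$ is the lift of $F|_M\ne0$, so it is nonzero and Lemma 6 applies. Each $k$-space lies in ${n-k\brack r-k}$ subspaces of dimension $r$, and
$${n-j\brack r-j}{r-j\brack k-j}={n-j\brack k-j}{n-k\brack r-k}.$$
Double counting gives
$$|f|\ge\sigma_e(F^\perp){n-j\brack k-j}.$$
In view of (7), we are done whenever $\sigma_e(F^\perp)>m_i$.

**The case $i\ge2$.** Suppose $F$ is not hyperbolic of order $i$. By Theorem 1, $|F^\perp|=|F|>m_i$, so $F^\perp$ is not hyperbolic of order $i$ either. Proposition 5 gives $\alpha(F^\perp)\ge q^{i-1}+\gamma$. We have $P(e,i)>1-q^{i-e}$ and $1+q^{i-1}+\gamma\le q^i$. Lemma 7 now gives
$$\sigma_e(F^\perp)>\bigl(1+q^{i-1}+\gamma-q^{2i-e}\bigr)m_{i-1}\ge m_i,$$
because $q^{2i-e}\le q^{-4}\le\gamma$.

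**The case $i\le1$.** Two distinct blocks of $F^\perp$ share at most a fraction $q^{-e}$ of their $e$-subspaces. If $|F|>m_i$, inclusion–exclusion on $m_i+1\le3$ blocks gives
$$\sigma_e(F^\perp)\ge m_i+1-3q^{-e}>m_i .$$

Suppose instead that $|F|=m_i$. If $i=0$, then $F$ is hyperbolic. If $i=1$, then $F$ has two blocks $Z,Z'$ with opposite weights, and
$$|f|=2{n-j\brack k-j}-2\,\#\{Y:Y\supseteq Z+Z'\}.$$
Since $j<k$, this is smallest exactly when $\dim(Z+Z')=j+1$. That is the condition for $F$ to be hyperbolic of order $1$. ∎

## 6. Scope of the results

The hypothesis on $A$ cannot be dropped: for $q=2$ and $A=\mathbb Z/2\mathbb Z$, the minimum support is $2^d$ [8].

In positive characteristic, the equations with $\dim X<d-1$ are also needed. Tessler and Tzalik [11] take $k=d$ and a field of characteristic dividing $q+1$, and impose only the equations with $\dim X=d-1$. They show that the minimum is then ${d+1\brack1}$ for $d\ge3$. They conjecture that the minimum over homologically nontrivial solutions in $\mathbb F_q^{2d}$ is $m_d$. Theorem 1 does not settle that conjecture.

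Some condition on $n$ is needed in Theorem 2. Let $n=2k\ge4$, and let $x\ne0$ lie in a hyperplane $H$. The function $\mathbf 1(x\in Y)-\mathbf 1(Y\subseteq H)$ belongs to $\Theta_1$. Its support has size $2{2k-1\brack k-1}-2{2k-2\brack k-1}$, which is below the bound for $i=j=1$. The range $2k\le n<2k+2i+5$ is not settled here. Nor is the question in [7] on the minimum size of Steiner trades with $k>t+1$.
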